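# Convergent Hyperbolic Model Reduction for the Boltzmann Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The globally hyperbolic moment equations of Cai, Fan and Li inherit the divergence of Grad's expansion when the temperature varies by more than a factor of two. We remove this defect by adding a small heavy tail to the weight function and a damping term for very fast particles. The resulting systems are globally symmetric hyperbolic, are invariant under Galilean transformations, rotations and scalings, and conserve mass, momentum and energy. For the nonlinear hard-sphere and BGK equations, we prove that they converge to any smooth solution with Gaussian tails faster than every power of the number of moments. Neither the size of the solution nor the temperature ratio is restricted. The estimate is uniform in the Knudsen number for solutions that are uniformly smooth in the fluid limit.

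## 1. Historical Overview

Grad's moment method [1] expands the distribution function about the local Maxwellian, so that the basis follows the velocity and temperature of the gas. The resulting equations need not be hyperbolic. Cai, Fan and Li [2] found a globally hyperbolic regularization, now called the hyperbolic moment equations (HME). It was developed into a general framework in [3, 4], which is reviewed in [5].

Hyperbolicity gives local solvability at each fixed order, but says nothing about the limit of many moments. Holway [6] observed that particles arriving from a hot region can make Grad's series diverge. Cai and Torrilhon [7] analyzed this effect, which appears when the temperature ratio exceeds two. In [5, §3.1.5], both Grad's system and HME produce negative temperatures at order ten. The failure is attributed there to this divergence, and its repair is left open.

Several approaches have been taken. Cai [8] adapted the weight to the tail through the highest moment, and tested the method on shock structures. For a fixed Hermite basis, convergence was proved for linear equations by Schmeiser and Zwirchmayr [9] and by Sarna, Giesselmann and Torrilhon [10]. Adaptive Hermite methods with a spatially uniform center were studied in [11], and error estimates for a Fourier method were obtained in [12]. We know of no earlier convergence theorem for the nonlinear Boltzmann equation in which a hyperbolic moment hierarchy follows the local velocity and temperature.

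This paper proves such a theorem. The convection term and its symmetrizer come from [3, 4]. The weight is motivated by Caflisch's splitting between a local and a hotter Maxwellian [13], and by the polynomial weights of Gualdani, Mischler and Mouhot [14]. Artificial damping of HME was used as a filter in [15], where it acts on high Hermite modes rather than on large velocities. The energy method for the stiff term is in the spirit of Yong [16].

## 2. Theoretical Framework

### 2.1. The kinetic equation

We consider
$$\partial_t f+v\cdot\nabla_x f=\varepsilon^{-1}Q(f),\qquad x\in\mathbb T^d,\quad v\in\mathbb R^d,\quad 0<\varepsilon\le1. \tag{1}$$
Let $\rho$, $u$ and $\theta=\sigma^2$ be the density, velocity and temperature. Write
$$f=\rho\sigma^{-d}(G+g)(c),\qquad c=\frac{v-u}{\sigma},\qquad U=(\log\rho,u,\log\sigma),$$
where $G$ is the standard Gaussian density. Then $\int g\psi\,dc=0$ for all $\psi\in\mathcal I=\operatorname{span}\{1,c_j,|c|^2\}$, and
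$$Q(f)=\rho\sigma^{-d}\,\tau\,\bigl(Lg+\Gamma(g,g)\bigr).$$
With $\langle c\rangle=(1+|c|^2)^{1/2}$, the two models are as follows. The function $\nu$ is used in the estimates.

* **BGK**, $d\le3$. Here $\tau=1$, $Lg=-g$, $\Gamma=0$ and $\nu=1$.
* **Hard spheres**, $d=3$. Here $\tau=\rho\sigma$, $L=2\Gamma(G,\cdot)$, $\nu=\langle c\rangle$ and, in the usual collision notation,
$$\Gamma(F,H)=\frac1{8\pi}\int_{\mathbb R^3}\int_{S^2}|c-c_*|\,(F'H'_*+H'F'_*-FH_*-HF_*)\,d\varsigma\,dc_* .$$

### 2.2. The moment system

For an order $M\ge3$, put
$$R=2+(\log M)^{3/4},\qquad h=\langle c\rangle^{-20}e^{-|c|^2/(2R^2)},\qquad \omega=G+\varepsilon h,\qquad \chi=(|c|-R)_+^4 .$$
For any weight $W$, write $\|p\|_W^2=\int p^2W\,dc$. The norm and inner product of $L^2(\omega)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$.

Let $V$ be the space of polynomials of degree at most $M$, and let $V_0$ be the orthogonal complement of $\mathcal I$ in $V$. Define $\Pi F\in V$ and the symmetric operator $\mathbf B$ on $V_0$ by
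$$(\Pi F,p)=\int Fp\,dc\quad(p\in V),\qquad (\mathbf Bq,p)=\int\chi\,qp\,\omega\,dc\quad(p,q\in V_0).$$
Thus $\omega\Pi F$ has the same moments as $F$ up to degree $M$, and $\|\Pi F\|\le\|F\|_{1/\omega}$.

We keep the Maxwellian exactly and expand only the deviation from it:
$$f_M=\rho\sigma^{-d}(G+\omega q)(c),\qquad w=(U,q)\in\mathbb R^{d+2}\times V_0 .$$
Let $\mathcal P$ be the projection $\omega\Pi$ in the frame of $f_M$. The moment system is
$$\mathcal P\partial_tf_M+\sum_j\mathcal Pv_j\mathcal P\,\partial_jf_M=\varepsilon^{-1}\mathcal PQ(f_M)-\tau\rho\sigma^{-d}\,\omega\mathbf Bq. \tag{2}$$
With $\omega=G$ and $\mathbf B=0$, this is HME.

To write (2) in vector form, define for $\xi=(\xi_0,\xi',\xi'')\in\mathbb R^{d+2}$
$$b=\xi'+\xi''c,\qquad X_\xi F=\xi_0F-\nabla_c\cdot(bF),\qquad \psi_\xi=\xi_0+\xi'\cdot c+\xi''(|c|^2-d).$$
Then $X_\xi G=G\psi_\xi$. The adjoint $\xi_0+b\cdot\nabla$ preserves both $V$ and $\mathcal I$. Hence
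$$\Pi X_\xi F\ \text{ depends only on }\Pi F,\qquad \Pi X_\xi(\omega q)\in V_0\quad\text{for }q\in V_0. \tag{3}$$
For a variation $\dot w=(\dot U,\dot q)$, put $\xi=(\dot\rho/\rho,\dot u/\sigma,\dot\sigma/\sigma)$ and
$$\mathbf D(w)\dot w=\dot q+\Pi X_\xi(G+\omega q),\qquad \mathbf M_j(w)=u_j+\sigma\mathbf Z_j,\qquad \mathbf Z_jp=\Pi(c_j\omega p).$$
By the chain rule, (2) becomes
$$\mathbf D\,\partial_tw+\sum_j\mathbf M_j\mathbf D\,\partial_jw=S(w):=\tau\Bigl[\varepsilon^{-1}\Pi\bigl(L(\omega q)+\Gamma(\omega q,\omega q)\bigr)-\mathbf Bq\Bigr]. \tag{4}$$
Note that $S(w)\in V_0$.

**Theorem 1.** *Let $M\ge3$ and $0<\varepsilon\le1$.*

1. *The states $w$ correspond one-to-one to the vectors of moments of degree at most $M$ with positive density and temperature. System (4) is symmetric hyperbolic at every state.*
2. *The characteristic speeds in a unit direction $\mathbf n$ lie within $R\sigma z_M$ of $u\cdot\mathbf n$, where $z_M$ is the largest zero of $He_{M+1}$.*
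3. *The moments of degree less than $M$ satisfy balance laws with the exact fluxes. Mass, momentum and energy are conserved, and $S$ vanishes at every Maxwellian.*
4. *Every Galilean transformation, orthogonal transformation or scaling that leaves (1) invariant also leaves (2) invariant.*

*Proof.* The moments determine $U$, and then $q=\Pi g$. By (3),
$$(\mathbf D\dot w,\psi)=\int G\psi_\xi\psi\,dc\qquad(\psi\in\mathcal I). \tag{5}$$
So $\mathbf D\dot w$ determines $\xi$, and then $\dot q$. Thus $\mathbf D$ is invertible. Each $\mathbf M_j$ is symmetric, so multiplication by $\mathbf D^T$ symmetrizes (4).

Since $9!\,\langle c\rangle^{-20}=\int_0^\infty t^9e^{-t(1+|c|^2)}dt$, the weight $\omega$ is a positive mixture of centered Gaussians of variance at most $R^2$. Gauss–Hermite quadrature for each of them gives $|\int(c\cdot\mathbf n)p^2\omega|\le Rz_M\|p\|^2$ on $V$. This proves part 2.

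If (2) is tested with a polynomial of degree less than $M$, all projections drop out. Together with $S\in V_0$ and $S(U,0)=0$, this proves part 3.

Finally, the transformations in part 4 act on $c$ by orthogonal maps, which preserve $G,\omega,\chi,V$ and $V_0$. The damping term has the same prefactor as the collision term, so it scales in the same way. ∎

### 2.3. The convergence theorem

Let $f$ be a smooth solution of (1) on $[0,T]$. We assume that for some $a\in(0,\frac12]$ and all multi-indices $\alpha,\beta$,
$$\begin{gathered}|\partial_x^\alpha U|\le C_\alpha,\qquad |\partial_x^\alpha\partial_c^\beta g|\le C_{\alpha\beta}\,\varepsilon\, e^{-a|c|^2},\\ |\partial_tg|+|\nabla_c\partial_tg|\le C_0\,(\varepsilon+e^{-at/\varepsilon})\,e^{-a|c|^2}.\end{gathered} \tag{H}$$
Derivatives in $t$ and $x$ are taken at fixed $c$. The number $a$ may be arbitrarily small and the constants arbitrarily large.

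**Theorem 2.** *Assume (H), and let $k,m\ge0$ and $s\ge3$ be integers. There are $M_0$ and $C$, depending only on $k,m,s,T,a$ and the constants in (H), with the following property. For $M\ge M_0$, system (2) with the moments of $f(0)$ as initial data has a unique smooth solution $(U_M,q_M)$ on all of $[0,T]$, and*
$$\sup_{t\le T}\Bigl(\|U_M-U\|_{H^s}+\|\omega q_M-g\|_{H^s_xL^2_c(1/\omega)}\Bigr)\le CM^{-k},$$
$$\sup_{t\le T,\;x}\int\langle v\rangle^m|f_M-f|\,dv\le CM^{-k}.$$
*In particular, $M_0$ and $C$ do not otherwise depend on $\varepsilon$.*

For fixed $\varepsilon$, (H) only asks that $\rho$ and $\theta$ be bounded below and that $f$ and its derivatives decay like some Gaussian. This includes solutions whose Grad series diverges. For example, start the BGK equation from a smooth local Maxwellian $f_0$ with $\max\theta>2\min\theta$. Then $f\ge e^{-t/\varepsilon}f_0(x-vt,v)$, so $\int f^2/f_{eq}\,dv=\infty$ near the coldest point for small $t>0$.

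For a family with $\varepsilon\to0$, (H) says that the gas stays within $O(\varepsilon)$ of local equilibrium, with an initial layer of that size allowed. It is a regularity assumption on the exact solution, and we do not prove its propagation.

## 3. Theoretical Validation

From now on $M$ is large, and in particular $2aR^2\ge1$. The constants $C,\lambda>0$ are independent of $M$ and $\varepsilon$. The exponent $K$ may change from line to line, but is independent of $M$, $\varepsilon$ and the requested rate $k$.

The weight $\omega$ is radially decreasing, and
$$G\le Che^{-|c|^2/4},\qquad \omega\le Ch\le CR^dG_R,\qquad |\partial^\beta\omega|\le C_\beta\langle c\rangle^{|\beta|}\omega, \tag{6}$$
where $G_R$ is the centered Gaussian density of variance $R^2$. The last bound also holds for $h$.

The plan is to show that the residual is smaller than every power of $M$, while errors grow at a rate $o(\log M)$. All other terms may then lose a fixed power $M^K$.

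### 3.1. Polynomial approximation

Set $|\varphi|_m=\sum_{|\beta|\le m}\|\langle c\rangle^m\partial^\beta\varphi\|$.

**Lemma 3.** *For fixed $m$ and all $p\in V$, we have $|p|_m\le M^K\|p\|$ and $\|\langle c\rangle p\|_{G_R}\le M^K\|p\|_h$.*

*Proof.* By the Hermite recurrences, $c_j$ and $\partial_j$ increase the $L^2(G)$ or $L^2(G_R)$ norm of a polynomial of degree at most $i$ by a factor of at most $2R\sqrt{i+1}$. Hence
$$\|p\|_{G_R}^2\le\|\langle c\rangle^{-10}p\|_{G_R}\|\langle c\rangle^{10}p\|_{G_R}\le M^K\|p\|_h\|p\|_{G_R}.$$
So the $h$ and $G_R$ norms are equivalent on $V$ up to a factor $M^K$. Both claims follow, since $\|p\|^2=\|p\|_G^2+\varepsilon\|p\|_h^2$. ∎

**Lemma 4.** *For all $m,k$ there are $N$ and $C$ such that $|\varphi-\Pi(\omega\varphi)|_m\le CM^{-k}|\varphi|_N$.*

*Proof.* Let $n=M^{1/8}$ and fix an integer $j$. Multiply $\varphi$ by a smooth cutoff at scale $n$, to obtain $\varphi_1$ supported in $|c|\le n$ with
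$$|\varphi-\varphi_1|_m\le Cn^{-j}|\varphi|_{m+j},\qquad |\varphi_1|_{m+j}\le C|\varphi|_{m+j}.$$

Choose $J(y)$, a polynomial times $e^{-|y|^2}$, with integral one and vanishing moments of orders $1,\dots,j-1$. Put $\varphi_2(c)=\int\varphi_1(c-y/n)J(y)\,dy$. By (6) and monotonicity, $\omega(c+y/n)\le e^{C|y|}\omega(c)$ for $|c|\le n$. Taylor's formula therefore gives $|\varphi_1-\varphi_2|_m\le Cn^{-j}|\varphi|_{m+j}$.

Since $\omega\ge G$, we have $\|\varphi_1\|_{L^1}\le Ce^{n^2}\|\varphi\|$. Consequently
$$|\widehat{\varphi_2}(\eta)|\le Ce^{n^2}e^{-|\eta|^2/(8n^2)}\|\varphi\|.$$
In $L^2(G_R)$, the Hermite component of degree $l$ of $e^{i\eta\cdot c}$ has squared norm $e^{-\zeta}\zeta^l/l!$, where $\zeta=R^2|\eta|^2$. Put $\vartheta=1/(8n^2R^2)$, and use
$$e^{-(1+\vartheta)\zeta}\zeta^l/l!\le(1+\vartheta)^{-l}.$$
Fourier inversion then bounds the component of degree $l$ of $\varphi_2$, in $L^2(G_R)$, by $Cn^de^{n^2}(1+\vartheta)^{-l/2}\|\varphi\|$.

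Passing to the norm $|\cdot|_m$ costs a fixed power of $Rl$. Since $\vartheta M=M^{3/4}/(8R^2)$ and $n^2=M^{1/4}$, the sum over $l>M$ is smaller than every power of $M$. We have thus found $P\in V$ with $|\varphi-P|_m\le CM^{-j/8}|\varphi|_{m+j}$.

Finally, Lemma 3 gives $|\Pi(\omega\varphi)-P|_m\le M^K\|\varphi-P\|$. Take $j$ large. ∎

By (H), (6) and $\omega\ge\varepsilon h$, for every $N$ and $\alpha$,
$$|\partial_x^\alpha g/\omega|_N\le C\sqrt\varepsilon,\qquad |G/\omega|_N\le C. \tag{7}$$

Write $[p]=\|\langle c\rangle^2p\|+\|\langle c\rangle\nabla p\|$. Since $G=\omega-\varepsilon h$,
$$\Pi X_\xi(G+g)=\psi_\xi+y_\xi,\qquad y_\xi=\Pi(X_\xi g-\varepsilon h\psi_\xi).$$
We claim that
$$[\psi_\xi]\le C|\xi|,\qquad [y_\xi]\le C\sqrt\varepsilon\,|\xi|. \tag{8}$$
Indeed, $(\varepsilon h)^2/\omega\le\varepsilon h$ and $\int\langle c\rangle^8h\le C$. So $\varphi=(X_\xi g-\varepsilon h\psi_\xi)/\omega$ satisfies $[\varphi]\le C\sqrt\varepsilon|\xi|$. Also $|\varphi|_N\le C_NR^{C_N}\sqrt\varepsilon|\xi|$ for every $N$, and Lemma 4 gives (8).

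### 3.2. The collision term

For hard spheres we use the classical estimates [17, 18]
$$\int L(Gp)\,p\le-\lambda\|p-P_Gp\|_{\nu G}^2,\qquad \Bigl|\int L(Gq)\,p\Bigr|\le C\|q\|_{\nu G}\|p\|_{\nu G}, \tag{9}$$
where $P_G$ is the orthogonal projection onto $\mathcal I$ in $L^2(G)$. The form $\int L(\omega q)\,p$ is linear in $\omega$, so the two parts of the weight can be treated separately.

**Lemma 5.** *For $q\in V_0$, $p\in V$, $g$ as in (H), and any $F,H\in L^2(1/\omega)$,*
$$\int L(\omega q)\,q\le-\lambda\|q\|_{\nu\omega}^2+C\varepsilon\|q\|^2, \tag{10}$$
$$\Bigl|\int L(\omega q)\,p\Bigr|+\varepsilon^{-1/2}\Bigl|\int\Gamma(g,\omega q)\,p\Bigr|\le C\|q\|_{\nu\omega}\|p\|_{\nu\omega}, \tag{11}$$
$$\|\Pi\Gamma(F,H)\|\le M^K\|F\|_{1/\omega}\|H\|_{1/\omega}. \tag{12}$$

*Proof.* For BGK there is nothing to prove, so we consider hard spheres.

*The gain term.* Carleman's representation [19] writes the gain part of $\Gamma(F,H)$ as
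$$\frac1\pi\int\frac{F(c')}{|c-c'|}\Bigl(\int_EH\Bigr)dc',$$
where $E$ is the plane through $c$ orthogonal to $c-c'$. Write $c'=c+t\mathbf n$ with $t>0$, and put $z=c\cdot\mathbf n$ and $y=c'\cdot\mathbf n=z+t$. If $|H|\le e^{-a|c|^2}$, the kernel acting on $F$ is bounded by a multiple of $k_a=e^{-az^2}/t$. The gain kernel of $L$ is exactly $4(2\pi)^{-3/2}k_{1/2}$.

Let $I_1(c)$ and $I_2(c')$ be the integrals of $k_a\sqrt{h(c')/h(c)}$ in $c'$ and in $c$, respectively. Since $|c'|^2-|c|^2=y^2-z^2$ and $2aR^2\ge1$, polar coordinates give
$$I_1\le\frac{2\pi}{|c|}\int_{|z|<|c|}\int_{y>z}(y-z)\,e^{-az^2/2}\Bigl(\frac{\langle c\rangle^2}{\langle c\rangle^2+y^2-z^2}\Bigr)^5dy\,dz,$$
$$I_2\le\frac{2\pi}{|c'|}\int_{|y|<|c'|}\int_{z<y}(y-z)\,e^{-az^2/2}\Bigl(\frac{\langle c'\rangle^2-y^2+z^2}{\langle c'\rangle^2}\Bigr)^5dz\,dy .$$
The right-hand sides are independent of $R$ and locally bounded. The first bracket is at most $(1+z^2)\langle c\rangle^2/(\langle c\rangle^2+y^2)$, and the second is at most $1+z^2$.

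Rescale $y$ by $\langle c\rangle$ or $\langle c'\rangle$ and apply dominated convergence. The right-hand sides are then asymptotic at infinity to $\frac18A|c|$ and $\frac1{12}A|c'|$, where $A=2\pi\sqrt{2\pi/a}$. The two fractions are the values of $\int_0^\infty y(1+y^2)^{-5}dy$ and $\int_0^1y(1-y^2)^5dy$.

By Cauchy–Schwarz,
$$\iint k_a\,h(c')\,|q(c')|\,|p(c)|\,dc'dc\le\|q\|_{I_2h}\|p\|_{I_1h}.$$
The loss terms are estimated directly. We obtain, for arbitrary functions $p,q$,
$$\Bigl|\int\Gamma(H,hq)\,p\Bigr|\le C\|q\|_{\nu h}\|p\|_{\nu h}\qquad\text{if }|H|\le e^{-a|c|^2}. \tag{13}$$

*Proof of (10).* For the kernel of $L$ we take $a=\frac12$, and then $4(2\pi)^{-3/2}A/8=\sqrt2/2<\frac34$. The collision frequency $\int|c-c_*|G_*\,dc_*$ is at least $|c|$. Therefore
$$\int L(hq)\,q\le-\tfrac14\int|c|\,hq^2+C\|q\|_h^2+C\|q\|_h\|q\|_G\le-\lambda\|q\|_{\nu h}^2+C\|q\|_G^2,$$
where the last step uses $h\le CG$ on a fixed ball.

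For $q\in V_0$ and $\psi\in\mathcal I$ we have $\int Gq\psi=-\varepsilon\int hq\psi$. Hence $\|P_Gq\|_{\nu G}\le C\sqrt\varepsilon\|q\|$. Adding $\varepsilon$ times the last display to (9) proves (10).

*Proof of (11).* The bound for $L$ follows from (9) and (13). For $\Gamma$, apply (13) with $H$ a multiple of $g/\varepsilon$, and with $q$ replaced by $\omega q/h$. Then use $\|\omega q/h\|_{\nu h}\le C\|q\|_{\nu\omega}$ and $\|p\|_{\nu h}\le\varepsilon^{-1/2}\|p\|_{\nu\omega}$.

*Proof of (12).* Let $\mathcal G$ be $G$ or $G_R$. The identity $\mathcal G'\mathcal G'_*=\mathcal G\mathcal G_*$, the pre–post collisional change of variables and Cauchy–Schwarz give
$$\Bigl|\int\Gamma(F,H)\,p\Bigr|\le CR\,\|F\|_{1/\mathcal G}\|H\|_{1/\mathcal G}\|\langle c\rangle p\|_{\mathcal G}.$$
Split $F=F_1+F_2$, with $F_1=GF/\omega$ and $F_2=\varepsilon hF/\omega$. Then
$$\|F_1\|_{1/G}\le\|F\|_{1/\omega},\qquad \|F_2\|_{1/h}\le\sqrt\varepsilon\,\|F\|_{1/\omega}.$$
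Split $H$ in the same way. Use $\mathcal G=G$ for the pair $(F_1,H_1)$, and $\mathcal G=G_R$ for the other three pairs. Each of those three carries a factor $\sqrt\varepsilon$, and $\sqrt\varepsilon\|\langle c\rangle p\|_{G_R}\le M^K\|p\|$ by Lemma 3. ∎

### 3.3. The moving frame

Differentiating the frame produces operators whose norms are powers of $M$. The next lemma shows that their quadratic forms are controlled by the damping and the collisions. Put $\kappa=1+\langle c\rangle|\nabla\log\omega|$, so that $\kappa\le C\langle c\rangle^2$.

**Lemma 6.** *For $p\in V$, we have $\|\Pi X_\xi(\omega p)\|\le C|\xi|\,[p]$ and*
$$|(\Pi X_\xi(\omega p),p)|+|(\Pi X_\xi(\omega p),\mathbf Z_jp)|\le C|\xi|\,\|\kappa p\|\,\|\langle c\rangle p\|. \tag{14}$$
*Moreover, for every $\gamma>0$ and $Y\ge\|p\|$,*
$$(\|\kappa p\|+Y)(\|\langle c\rangle p\|+Y)\le\gamma\bigl(\varepsilon^{-1}\|p\|^2+\|p\|_{\chi\omega}^2\bigr)+C_\gamma R^{5/4}Y^2. \tag{15}$$

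*Proof.* We have $X_\xi(\omega p)=\omega(-b\cdot\nabla p+\kappa_0p)$, with $|\kappa_0|\le C|\xi|\kappa$. This gives the first bound. Since $b\cdot\nabla p\in V$, the projection in $\mathbf Z_j$ can be dropped in the derivative term:
$$-(b\cdot\nabla p,\mathbf Z_jp)=-(b\cdot\nabla p,c_jp)=\tfrac12\int p^2\,\nabla\cdot(c_jb\,\omega)\,dc.$$
This term and $(\kappa_0p,\mathbf Z_jp)$ both obey (14). The pairing with $p$ is treated in the same way.

Let $\Lambda=1+\log(1/\varepsilon)$. By (6), $G/\omega\le\min(1,C\varepsilon^{-1}e^{-|c|^2/4})$, so $\langle c\rangle^2G/\omega\le C\Lambda$. Also $\langle c\rangle|\nabla h|/h\le C(1+|c|^2/R^2)$. Hence
$$\kappa\le C(\Lambda+R^{-2}\chi^{1/2}),\qquad \langle c\rangle\le C(R+\chi^{1/4}).$$
With $P=\|p\|$ and $P_\chi=\|p\|_{\chi\omega}$, it follows that
$$\|\kappa p\|\le C(\Lambda P+R^{-2}P_\chi),\qquad \|\langle c\rangle p\|\le C\bigl(RP+\sqrt{PP_\chi}\bigr).$$
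By Young's inequality, the left side of (15) is at most
$$\gamma P_\chi^2+C_\gamma(\Lambda R+\Lambda^2)P^2+C_\gamma RY^2.$$
Finally, $\Lambda R+\Lambda^2\le R^{5/4}+2\Lambda^5$, and any fixed multiple of $\Lambda^5$ is at most $\gamma/\varepsilon$ plus a constant. ∎

### 3.4. Proof of Theorem 2

**Step 1: the residual.** Let $\bar w=(U,\bar q)$, with $\bar q=\Pi g$, be the state that carries the exact moments. Put $\bar g=\omega\bar q$. By (3),
$$\mathbf D(\bar w)\,\partial_j\bar w=\Pi F_j,\qquad F_j=\partial_jg+X_{\xi_j}(G+g),$$
where $\xi_j$ corresponds to $\partial_jU$. The same holds for $\partial_t$. Applying $\Pi$ to (1), we find that $\bar w$ satisfies (4) with right-hand side $S(\bar w)+r$, where
$$r=\sigma\sum_j\Pi\bigl(c_j(\omega\Pi F_j-F_j)\bigr)+\frac\tau\varepsilon\,\Pi\bigl(L(g-\bar g)+\Gamma(g+\bar g,g-\bar g)\bigr)+\tau\mathbf B\bar q .$$
Because $M\ge3$, we have $r\in V_0$.

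By Lemma 4 and (7), $\|\partial_x^\alpha(g-\bar g)\|_{1/\omega}\le C_k\sqrt\varepsilon M^{-k}$ for every $k$. The same lemma bounds the first term of $r$, and (12) bounds the second. For the third we use $\|\mathbf Bq\|\le\|\chi q\|$, Lemma 4 with $m=4$, and
$$\|\chi\,\partial_x^\alpha g\|_{1/\omega}\le Ce^{-aR^2/4},\qquad R^2\ge(\log M)^{3/2}.$$
Also, $Lg+\Gamma(g,g)$ and its $x$-derivatives are bounded by $C\varepsilon\langle c\rangle e^{-a|c|^2}$. Thus, for every $k$ and $|\alpha|\le s$,
$$\|r\|_{H^s}\le C_k\,\varepsilon^{-1/2}M^{-k},\qquad \sup_x\|\partial_x^\alpha S(\bar w)\|\le C\varepsilon^{-1/2}. \tag{16}$$

**Step 2: the error equation.** For fixed $M$ and $\varepsilon$, system (4) is symmetric hyperbolic with smooth coefficients on a vector space. It has a unique local smooth solution $w$ with $w(0)=\bar w(0)$, which continues as long as its $H^s$ norm is bounded [20, Ch. 2].

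Put $\delta=(\delta U,\delta q)=w-\bar w$. We work on the maximal interval in $[0,T]$ on which
$$\|\delta\|_{H^s}\le M^{-k_0}, \tag{17}$$
where $k_0$ is a large number, independent of $k$, to be fixed in Step 5. Recall that $H^s\subset W^{1,\infty}$.

By (3),
$$\mathbf D(w)\dot w=\dot q+\psi_\xi+y_\xi+\Pi X_\xi(\omega\,\delta q). \tag{18}$$
Write $|\dot w|=|\dot U|+\|\dot q\|$. Then (5), (8) and Lemma 3 give
$$C^{-1}|\dot w|\le\|\mathbf D(w)\dot w\|\le C|\dot w|.$$
Set $\mathbf A_j=\mathbf D^{-1}\mathbf M_j\mathbf D$. In the region (17), the derivatives of $\mathbf D$, $\mathbf M_j$ and $\mathbf A_j$ up to order $s+2$ are bounded by $M^K$. Since $\dim V\le(M+1)^3$, dimensional constants in the Moser inequalities are also absorbed into $M^K$.

Because $\mathbf D(w)(0,\dot q)=\dot q$, the error satisfies
$$\partial_t\delta+\sum_j\mathbf A_j(w)\partial_j\delta+\sum_j\bigl(\mathbf A_j(w)-\mathbf A_j(\bar w)\bigr)\partial_j\bar w=\bigl(0,\;S(w)-S(\bar w)-r\bigr). \tag{19}$$
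With $\tau$ and $\bar\tau$ evaluated at $w$ and $\bar w$,
$$\begin{aligned}S(w)-S(\bar w)={}&\frac\tau\varepsilon\,\Pi\bigl(L(\omega\delta q)+2\Gamma(\bar g,\omega\delta q)+\Gamma(\omega\delta q,\omega\delta q)\bigr)\\&-\tau\mathbf B\,\delta q+(\tau/\bar\tau-1)S(\bar w).\end{aligned} \tag{20}$$

Define
$$\mathcal N_n=\sum_{|\beta|=n}\bigl(\|\partial^\beta\delta U\|_{L^2}+\varepsilon^{-1/2}\|\partial^\beta\delta q\|_{L^2}\bigr),\qquad \mathcal N=\sum_{n\le s}\mathcal N_n .$$
By (12) and (16), the $H^s$ norm of (20) is at most $M^K\varepsilon^{-1/2}\mathcal N$. Hence (19) gives
$$\|\partial_t\delta U\|_{L^\infty}\le M^K\|\delta\|_{H^s},\qquad \|\partial_t\delta q\|_{L^\infty}\le M^K\varepsilon^{-1/2}(\mathcal N+C_kM^{-k}). \tag{21}$$
The conservation laws and (H) bound $\partial_tU$. So all first derivatives of $U+\delta U$ are bounded by $C$.

Fix $|\alpha|=n\le s$ and put $e_\alpha=\mathbf D(w)\partial^\alpha\delta$. Apply $\mathbf D(w)\partial^\alpha$ to (19), pair with $e_\alpha$, and use the symmetry of $\mathbf M_j$. This gives
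$$\frac12\frac{d}{dt}\int\|e_\alpha\|^2dx=\int(T_1+T_2+T_3+T_4)\,dx,$$
where
$$T_1=\tfrac12\sum_j\bigl((\partial_j\mathbf M_j)e_\alpha,e_\alpha\bigr),\qquad T_2=\Bigl(\bigl(\partial_t\mathbf D+\sum_j\mathbf M_j\partial_j\mathbf D\bigr)\partial^\alpha\delta,\;e_\alpha\Bigr),$$
$$T_3=-(\mathbf D\,\mathcal C_\alpha,e_\alpha),\qquad T_4=\bigl(\partial^\alpha(S(w)-S(\bar w)-r),\,e_\alpha\bigr),$$
and
$$\mathcal C_\alpha=\sum_j\Bigl([\partial^\alpha,\mathbf A_j(w)]\partial_j\delta+\partial^\alpha\bigl((\mathbf A_j(w)-\mathbf A_j(\bar w))\partial_j\bar w\bigr)\Bigr).$$

We call a term a *remainder* if its integral over $x$ is bounded by
$$\mathcal R_n=M^K\Bigl(\mathcal N_n\sum_{i<n}\mathcal N_i+\|\delta\|_{H^s}\,\mathcal N^2+C_kM^{-k}\mathcal N\Bigr).$$
Let $\xi$ correspond to $\partial^\alpha\delta U$, and set
$$p=\partial^\alpha\delta q,\qquad e=p+\psi_\xi+y_\xi,\qquad Y=\sum_{|\beta|=n}|\partial^\beta\delta|,\qquad \Phi=(\|\kappa p\|+Y)(\|\langle c\rangle p\|+Y).$$
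By (18), $\|e_\alpha-e\|_{L^2}\le M^K\sqrt\varepsilon\,\|\delta\|_{H^s}\mathcal N$. So we may replace $e_\alpha$ by $e$ in each $T_i$, up to remainders. By (8),
$$\bigl(\|\kappa e\|+Y\bigr)\|\langle c\rangle e\|\le C\Phi,\qquad \|p+y_\xi\|_{L^2}\le C\sqrt\varepsilon\,\mathcal N_n. \tag{22}$$
An element of $V_0$ is orthogonal to $\psi_\xi$, so its pairing with $e$ equals its pairing with $p+y_\xi$. This gains the factor $\sqrt\varepsilon$ in (22).

**Step 3: the convection terms.** The estimates in this step and the next hold up to remainders. First, $|T_1|\le C\|e\|\,\|\langle c\rangle e\|\le C\Phi$.

For $T_2$, let $\partial$ denote $\partial_t$ or $\partial_j$. Differentiating the coefficients in (18) gives
$$(\partial\mathbf D)\partial^\alpha\delta=\psi_{\tilde\xi}+y_{\tilde\xi}+\Pi X_\xi\partial g+\Pi X_{\tilde\xi}(\omega\,\delta q)+\Pi X_\xi(\omega\,\partial\delta q),$$
where $\tilde\xi=(0,-\xi'\partial\log\sigma,0)$. By (H) and (8), the first three terms have norm at most $CY$ when $\partial=\partial_j$. When $\partial=\partial_t$, their norm is at most $C\ell(t)Y$, where
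$$\ell(t)=1+\varepsilon^{-1/2}e^{-at/\varepsilon},\qquad \int_0^T\ell\,dt\le T+1/a .$$
The last two terms give remainders. This is immediate except for $\Pi X_\xi(\omega\,\partial_t\delta q)$. That term lies in $V_0$ by (3), so (21) and (22) apply. Moving $\mathbf M_j$ onto $e$, we obtain $|T_2|\le C\Phi+C\ell Y^2$.

For $T_3$, the Moser inequalities bound the part of $\mathcal C_\alpha$ that is nonlinear in $\delta$ by $M^K\|\delta\|_{H^s}^2$ in $L^2$. This part is a remainder, and so are the linear terms with fewer than $n$ derivatives of $\delta$. What is left is a bounded number of terms $\mathbf A_j'(\bar w)[z]\tilde z$, with
$$(z,\tilde z)=(\partial_i\bar w,\partial^\beta\delta),\ \ |\beta|=n,\qquad\text{or}\qquad (z,\tilde z)=(\partial^\alpha\delta,\partial_j\bar w).$$
We may evaluate the factor $\mathbf D$ at $\bar w$ as well. There we have
$$\mathbf D\mathbf A_j'[z]\tilde z=\mathbf M_j'[z]\mathbf D\tilde z+\mathbf M_j\mathbf D'[z]\tilde z-\mathbf D'[z]\mathbf A_j\tilde z,$$
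$$\mathbf D'[z]\tilde z=\Pi X_{\xi(\tilde z)}(\omega z_q)+O(|z_U|\,|\tilde z_U|),$$
where the subscripts denote the two components. By (5), the $U$-component of $\mathbf A_j\tilde z$ is bounded by $C|\tilde z|$, since $\|\mathbf M_j\psi\|\le C\|\psi\|$ on $\mathcal I$.

Move $\mathbf M_j$ and $\mathbf M_j'$ onto $e$. In the first case, $\Pi X_\zeta(\omega z_q)=\Pi X_\zeta\partial_ig$ has norm at most $C|\zeta|$, so every term is bounded by $CY\|\langle c\rangle e\|$. In the second case the same bound holds, except for terms of the form
$$(\Pi X_\zeta(\omega p),e)\qquad\text{and}\qquad(\Pi X_\zeta(\omega p),\mathbf Z_je),\qquad|\zeta|\le C.$$
In these, write $p=e-\psi_\xi-y_\xi$ and apply Lemma 6, (8) and (22). We conclude that $|T_3|\le C\Phi$.

**Step 4: the source term.** The first factor in $T_4$ lies in $V_0$, so the second may be replaced by $p+y_\xi$. By (16) and (22), the contribution of $r$ is a remainder.

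Apply $\partial^\alpha$ to (20). The linear terms of lower order have $L^2$ norm at most $M^K\varepsilon^{-1/2}\sum_{i<n}\mathcal N_i$. The nonlinear terms have $L^2$ norm at most $M^K\varepsilon^{-1/2}\|\delta\|_{H^s}\mathcal N$. By (22), both give remainders. By (12) and Step 1, so does the replacement of $\bar g$ by $g$. We are left with
$$\frac{\bar\tau}{\varepsilon}\,\Pi\bigl(L(\omega p)+2\Gamma(g,\omega p)\bigr)-\bar\tau\mathbf Bp+O(\varepsilon^{-1/2}Y),$$
paired with $p+y_\xi$.

The projection of $y_\xi$ onto $V_0$ also satisfies (8), so $|(\mathbf Bp,y_\xi)|\le C\|p\|_{\chi\omega}Y$. Lemma 5 now gives
$$\begin{aligned}T_4\le{}&-\lambda\bigl(\varepsilon^{-1}\|p\|_{\nu\omega}^2+\|p\|_{\chi\omega}^2\bigr)+C\varepsilon^{-1/2}\|p\|_{\nu\omega}\bigl(\|p\|_{\nu\omega}+Y\bigr)\\&+C\|p\|_{\chi\omega}Y+CY^2 .\end{aligned}$$
Since $\|p\|_{\nu\omega}^2+Y^2\le\Phi$, Young's inequality yields, with a smaller $\lambda$,
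$$T_4\le-\lambda\bigl(\varepsilon^{-1}\|p\|^2+\|p\|_{\chi\omega}^2\bigr)+C\Phi .$$

**Step 5: conclusion.** Let $E_n=\sum_{|\alpha|=n}\|e_\alpha\|_{L^2}^2$, which is comparable to $\int Y^2dx$. Absorb $C\Phi$ by (15) with $\gamma$ small, sum over $|\alpha|=n$, and add $E_n$ to both sides. This gives
$$E_n'+\lambda\mathcal N_n^2\le C(R^{5/4}+\ell)E_n+\mathcal R_n .$$

Now fix $K$ larger than all the exponents used so far. Put
$$\mu=M^{-K-1},\qquad k_0=(2s+1)(K+1),\qquad E=\sum_{n\le s}\mu^{2n}E_n,\qquad \mathcal D=\sum_{n\le s}\mu^{2n}\mathcal N_n^2 .$$
By (17) and $\mathcal N^2\le C\mu^{-2s}\mathcal D$,
$$\sum_{n\le s}\mu^{2n}\mathcal R_n\le CM^{-1}\mathcal D+C_kM^{k_0-k}\sqrt{\mathcal D}.$$
For large $M$ we therefore have
$$E'\le C(R^{5/4}+\ell)E+C_kM^{2k_0-2k},\qquad E(0)=0.$$

Since $R^{5/4}=O((\log M)^{15/16})$, the Gronwall factor on $[0,T]$ is at most $M$ for large $M$. Thus
$$\|\delta\|_{H^s}^2\le C\mu^{-2s}E\le C_kM^{3k_0+1-2k}.$$
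Here $k$ is arbitrary and $k_0$ is fixed. For large $k$ and $M$, this strictly improves (17), so the solution exists on $[0,T]$. Renaming $k$ and adding the bound on $g-\bar g$ proves the first estimate of Theorem 2.

For the second estimate, use the Sobolev embedding and $\int\langle c\rangle^m|F|\,dc\le CR^m\|F\|_{1/\omega}$. The change of frame from $U$ to $U_M$ costs at most $C|\delta U|$, by (H). ∎

## 4. Conclusion

The framework of [3–5] yields hyperbolic models of every order, but leaves their convergence open. With the weight $G+\varepsilon h$ and the damping $\mathbf B$, the models remain globally hyperbolic and invariant, and they converge with spectral accuracy at any temperature ratio. The hierarchy has no parameter to be tuned to the solution. Its bound on the thermal wave speeds exceeds that of HME only by the factor $R=2+(\log M)^{3/4}$.

The weight depends on the Knudsen number, and this is what makes the estimate uniform. If a closure independent of the Knudsen number is preferred, one may set $\varepsilon=1$ and include that number in $\tau$. The proof is unchanged, but the constants then depend on it.

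As in HME, the equations of highest degree are not in conservative form. We have not shown positivity of $f_M$ or an H-theorem. Walls and steady shock profiles are not covered by the present analysis.
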